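\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

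\title[On the Jacobian module and the Milnor fiber]
{On the Jacobian module and the topology of the Milnor fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the length of the Jacobian module of a projective hypersurface with isolated singularities is at most the top Betti number of its Milnor fiber. More precisely, each graded piece is bounded by a Hodge number, which extends an inequality of Walther to all degrees. For hypersurfaces of prime power degree, this gives in every dimension an analogue of the theorem that rational cuspidal curves are free or nearly free. The same bound on the length is proved for function germs which are analytically trivial along a punctured one-dimensional critical locus.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Milnor \cite{Mi}, the dimension of the Jacobian algebra of an isolated hypersurface singularity is the top Betti number of its Milnor fiber. In the homogeneous case, the graded pieces of this algebra give the Hodge numbers of the fiber, see \cite{Gr,St1}. For a non-isolated singularity the Jacobian algebra has infinite dimension, and one looks instead at its largest submodule of finite length, the \emph{Jacobian module}. For a reduced plane curve, this module vanishes exactly when the curve is free in the sense of K.~Saito \cite{KS}. The curve is nearly free when the module is nonzero and its graded pieces have dimension at most one.

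Dimca and Sticlaru conjectured in \cite{DSt1} that rational cuspidal plane curves are free or nearly free. They proved this in even degree, in prime power degree, and in many other cases, see \cite{DSt1,DSt2}. X.~Zhang \cite{Zh} has recently proved the whole conjecture. He shows that, for an irreducible plane curve $C$, each graded piece of the Jacobian module has dimension at most $b_1(C)+1$. All these proofs depend on an inequality of Walther \cite[Theorem 4.3]{Wa}, which compares the Jacobian module with the cohomology of the Milnor fiber in a limited range of degrees. For curves this range contains the largest graded piece. In higher dimension it leaves out most degrees. In this note we show that the topology of the Milnor fiber bounds the whole Jacobian module, in any dimension.

Let $S=\C[x_0,\dots,x_n]$ with $n\geq 2$, and let $V:f=0$ be a hypersurface of degree $d\geq 2$ in $\PP^n$ having at most isolated singularities. Write $J_f$ for the ideal generated by the partial derivatives of $f$, and $I_f$ for its saturation with respect to ${\bf m}=(x_0,\dots,x_n)$. We set
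$$M(f)=S/J_f,\qquad N(f)=I_f/J_f=H^0_{\bf m}(M(f)),\qquad n(f)_k=\dim N(f)_k,$$
and $\nu(f)=\max_k n(f)_k$. Let $F:f=1$ be the Milnor fiber in $\C^{n+1}$, with monodromy $\theta(x)=\exp(2\pi i/d)\,x$. We denote by $H^m(F,\C)_\lambda$ the $\lambda$-eigenspace of $\theta^*$ and by $\cF$ the Hodge filtration. For an integer $k\geq 0$, put
$$\lambda_k=\exp\left(2\pi i\,\frac{k+n+1}{d}\right),\qquad
p_k=\left\lfloor n+1-\frac{k+n+1}{d}\right\rfloor .$$
Our first result makes no assumption on the type of the singularities.

\begin{thm}\label{thmA}
Let $V:f=0$ be a hypersurface in $\PP^n$ with at most isolated singularities. Then
$$n(f)_k\leq \dim \Gr_{\cF}^{p_k}H^n(F,\C)_{\lambda_k}$$
for every $k\geq 0$. In particular, for every $d$-th root of unity $\lambda$ one has
$$\sum_{k:\ \lambda_k=\lambda}n(f)_k\leq \dim H^n(F,\C)_\lambda,$$
and hence $\dim N(f)\leq b_n(F)$.
\end{thm}

For $V$ smooth all these inequalities are equalities, by \cite{Gr,St1}. Walther's inequality is the case $p_k=n-1$, that is $d-n\leq k\leq 2d-n-1$. Other relations between $M(f)$ and Hodge theory can be found in \cite{Se,St2}. The relation with the pole order filtration is studied in \cite{DSa,Sa4}, the most complete results there being for weighted homogeneous singularities.

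The next result replaces the Milnor fiber by the hypersurface itself. For $n=2$ its hypothesis says that $V$ is irreducible, and its bound is that of Zhang.

\begin{thm}\label{thmB}
Let $V:f=0$ be a hypersurface of degree $d$ in $\PP^n$ with at most isolated singularities, such that $H^n(V,\Z)\simeq H^n(\PP^n,\Z)$. Let $\lambda$ be a $d$-th root of unity satisfying one of the following conditions.
\begin{itemize}
\item[i)] The order of $\lambda$ is $1$ or a prime power.
\item[ii)] $\lambda$ is not an eigenvalue of the local monodromy at any singular point of $V$.
\end{itemize}
Then
$$\sum_{k:\ \lambda_k=\lambda}n(f)_k\leq b_{n-1}(V)+(-1)^n .$$
In particular, $\nu(f)\leq b_{n-1}(V)+(-1)^n$ when $d$ is a prime power.
\end{thm}

We call $V$ a \emph{homology projective space} if it has the integral cohomology groups of $\PP^{n-1}$. For $n=2$ these are exactly the rational cuspidal curves. Examples with isolated singularities exist in all dimensions and all degrees $d\geq 3$, see \cite{BD} and Remark \ref{rkB}. Set $T=(n+1)(d-2)$.

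\begin{cor}\label{corA}
Let $V:f=0$ be a homology projective space of degree $d$ in $\PP^n$ with at most isolated singularities.
\begin{enumerate}
\item If $n$ is odd and $d$ is a prime power, then $N(f)=0$, that is, the Jacobian ideal is saturated.
\item If $n$ is even and $d$ is a prime power, then $\nu(f)\leq 1$ and $\dim N(f)\leq d-1$.
\item If $n$ is odd, then $n(f)_{T/2}=0$ for any $d$. If $n$ and $d$ are even, then $n(f)_{T/2}\leq 1$.
\end{enumerate}
\end{cor}

\begin{rk}\label{rkA}
For $n\geq 3$ we do not know whether the bound $\nu(f)\leq b_{n-1}(V)+(-1)^n$ of Theorem \ref{thmB} holds for every $d$. For curves, the eigenvalues not covered by i) and ii) are handled in \cite{DSt2,Zh} by moving to another degree in which $n(f)_k$ is still maximal. This uses the Lefschetz property of \cite{DPop} and the fact that the syzygy module has rank two. We have no substitute for these in higher dimension.
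\end{rk}

The last result concerns germs which need not be homogeneous. Let $f:(\C^{n+1},0)\to(\C,0)$ be a holomorphic germ with critical locus $\Sigma$ of dimension one, let $F$ be its Milnor fiber, and set $N(f)=H^0_{\bf m}(\cO_{\C^{n+1},0}/J_f)$. We say that $f$ is \emph{analytically trivial along $\Sigma\setminus\{0\}$} if, at each point of $\Sigma\setminus\{0\}$ close to $0$, there are local coordinates in which $f$ does not depend on one of the variables. This is the case when the transversal singularities are simple, since a $\mu$-constant deformation of a simple singularity is trivial.

\begin{thm}\label{thmC}
Let $f:(\C^{n+1},0)\to(\C,0)$ be a holomorphic germ with a one-dimensional critical locus $\Sigma$. If $f$ is analytically trivial along $\Sigma\setminus\{0\}$, then
$$\dim N(f)\leq b_n(F).$$
\end{thm}

Nothing is assumed here about the curve $\Sigma$. For a complete intersection curve $\Sigma$ and transversal type $A_1$, the two sides were computed by deformation methods in \cite{Pe,Si}. Under a triviality hypothesis of the same kind as ours, Barlet \cite{Ba} expressed $b_n(F)$ in terms of $\dim N(f)$ and further correction terms. The triviality hypothesis cannot be dropped, see Remark \ref{rkC}. It fails for the cone over $V$ as soon as $V$ has a singularity which is not weighted homogeneous, so Theorem \ref{thmC} does not imply the last claim of Theorem \ref{thmA}.

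The main point in the proof of Theorem \ref{thmA} is that, outside two extreme ranges of degrees, $N(f)_k$ survives in the cohomology of logarithmic forms on the complement of the singular points. Theorem \ref{thmB} then follows from a higher dimensional version of Zariski's theorem on eigenvalues of prime power order, used as in \cite{DSt1,DSt2}. Theorem \ref{thmC} is proved with M.~Saito's mixed Hodge modules.

\section{Some facts about Jacobian modules and Milnor fibers}

We collect here the known results used below. In the first two subsections, $V:f=0$ is a hypersurface of degree $d$ in $P=\PP^n$ whose singular set $Z$ is finite. We put $P^\circ=P\setminus Z$ and $U=P\setminus V$.

\subsection{Duality and Hodge numbers}
The module $N(f)$ is self-dual, and so
\begin{equation}\label{dual}
n(f)_k=n(f)_{T-k}\quad\text{for all } k\in\Z,
\end{equation}
see \cite{DSa,Se,SW}.

Let $\pi:X\to P$ be a projective embedded resolution of $V$ which is an isomorphism over $P^\circ$. Thus $D=(\pi^*V)_{\rm red}$ has simple normal crossings. For $0\leq j\leq d-1$ set
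$$\cL_j=\pi^*\cO_P(-j)\otimes\cO_X\left(\left\lfloor \tfrac jd\,\pi^*V\right\rfloor\right).$$
These line bundles are the Deligne extensions of the rank one local systems defined by the cyclic covering $F\to U$. One has
\begin{equation}\label{hodge}
\Gr^p_{\cF}H^{p+q}(F,\C)_{\exp(-2\pi ij/d)}\simeq H^q(X,\Omega^p_X(\log D)\otimes\cL_j),
\end{equation}
see \cite[\S 3]{EV} and \cite[\S 1]{BS}. Since $V$ is reduced, $\cL_j$ restricts to $\cO(-j)$ on $P^\circ$.

\subsection{Topology}\label{top}
The following facts can be found in \cite[Chapters 3--6]{D1} and \cite[\S 6.4]{D2}. For (T3) see also \cite{Li}.
\begin{itemize}
\item[(T1)] $H^m(V,\Z)\simeq H^m(\PP^{n-1},\Z)$ for $m\neq n-1,n$.
\item[(T2)] $F$ is $(n-2)$-connected, $H^*(F,\C)_1=H^*(U,\C)$, and for any $d$-th root of unity $\lambda\neq1$ one has
$$\dim H^n(F,\C)_\lambda=(-1)^n\chi(U)+\dim H^{n-1}(F,\C)_\lambda .$$
\item[(T3)] If $\lambda\neq 1$ and $H^{n-1}(F,\C)_\lambda\neq0$, then $\lambda$ is an eigenvalue of the local monodromy at some singular point of $V$.
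\end{itemize}

\subsection{Hodge modules}\label{mhm}
Let $Y$ be a complex manifold and $\Delta$ a disc with coordinate $t$. Let $(\cM,\cF)$ be the filtered left $\mathcal D$-module underlying a graded-polarizable mixed Hodge module on $Y\times\Delta$. It is regular holonomic and $\cF$ is a good filtration. Let $\cV$ be the Kashiwara--Malgrange filtration along $t=0$. It is decreasing, exhaustive and discretely indexed, and we normalize it so that $\partial_tt-\alpha$ is nilpotent on $\Gr^\alpha_{\cV}\cM$. We use the following properties from \cite{Sa1,Sa2}.
\begin{itemize}
\item[(H1)] $t:\cF_p\cV^\alpha\cM\to\cF_p\cV^{\alpha+1}\cM$ is bijective for $\alpha>0$.
\item[(H2)] $\partial_t:\cF_p\Gr_{\cV}^\alpha\cM\to\cF_{p+1}\Gr_{\cV}^{\alpha-1}\cM$ is bijective for $\alpha<1$.
\item[(H3)] Up to shifts of $\cF$ on the summands, $\bigoplus_{0<\alpha\leq1}\Gr^\alpha_{\cV}\cM$ and $\bigoplus_{0\leq\alpha<1}\Gr^\alpha_{\cV}\cM$ underlie graded-polarizable mixed Hodge modules on $Y$, the nearby and the vanishing cycles of $\cM$. The map
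$${\rm can}=\partial_t:\Gr^1_{\cV}\cM\to\Gr^0_{\cV}\cM$$
is strict, with $\cF_p$ on the source corresponding to $\cF_{p+1}$ on the target.
\item[(H4)] Under a morphism which is projective on the support, the filtered direct image of a graded-polarizable mixed Hodge module is strict. Its cohomology modules again underlie such Hodge modules, compatibly with the direct image of perverse sheaves, see \cite[Theorem 2.14]{Sa2}.
\end{itemize}
When $Y$ is a point, $\coker({\rm can})$ is the stalk at $t=0$ of the cohomology sheaf $\mathcal H^0$ of the perverse sheaf associated with $\cM$.

\section{The proofs}

\subsection{Proof of Theorem \ref{thmA}}
Fix $k\geq 0$ and write
$$k+n+1=(q+1)d-j,\qquad q\geq 0,\quad 0\leq j\leq d-1 .$$
Then $\lambda_k=\exp(-2\pi ij/d)$ and $p:=p_k=n-q$. If $q>n$, then $k>T$, and $n(f)_k=0$ by \eqref{dual}. So assume $q\leq n$. In view of \eqref{hodge}, we have to show that
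\begin{equation}\label{goal}
n(f)_k\leq\dim H^q(X,\cG),\qquad\text{where }\ \cG=\Omega^p_X(\log D)\otimes\cL_j .
\end{equation}

Give degree $1$ to each $x_l$ and each $\dd x_l$. For $0\leq s\leq n+1$, let $\cK^s$ be the sheaf on $P$ of regular $s$-forms on $\C^{n+1}\setminus\{0\}$ which are homogeneous of degree $k+n+1-(n+1-s)d$. It is a direct sum of line bundles. Wedge product with $\dd f$ makes $\cK^\bullet$ the Koszul complex of the partial derivatives of $f$, twisted so that $\cK^{n+1}=\cO_P(k)$. Let $\cB^s\subset\cZ^s\subset\cK^s$ be the sheaves of boundaries and of cycles. We have exact sequences
\begin{equation}\label{ses}
0\to\cZ^s\to\cK^s\to\cB^{s+1}\to0,
\end{equation}
and $\cB^{n+1}=\cJ(k)$, where $\cJ$ is the ideal sheaf defined by $J_f$.

The complex is exact on $P^\circ$. At a point of $Z$ the ideal $\cJ$ has depth $n$, and therefore $\cB^s=\cZ^s$ for $s\leq n-1$. Since $\cB^{s+1}$ is torsion free and $n\geq2$, the sequence \eqref{ses} gives
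\begin{equation}\label{depth}
\mathcal H^0_Z(\cZ^s)=\mathcal H^1_Z(\cZ^s)=0 .
\end{equation}

\begin{prop}\label{propA}
For $1\leq q\leq n-1$, the image of the restriction map
$$H^q(P,\cZ^{p+1})\to H^q(P^\circ,\cZ^{p+1})$$
is isomorphic to $N(f)_k$.
\end{prop}

\begin{proof}
The sequence \eqref{ses} for $s=n$ gives
$$H^1(P,\cZ^n)=\coker\big(H^0(P,\cK^n)\to H^0(P,\cJ(k))\big)=N(f)_k .$$
By \eqref{depth}, this space injects into $H^1(P^\circ,\cZ^n)$. This settles the case $q=1$.

Let $q\geq2$. The quotient $\cZ^n/\cB^n$ is supported on $Z$, so $H^1(P,\cB^n)\to H^1(P,\cZ^n)$ is onto. It follows that the restriction $H^1(P,\cB^n)\to H^1(P^\circ,\cB^n)$ has image isomorphic to $N(f)_k$.

For $1\leq r\leq q-1$, consider the connecting maps of \eqref{ses},
$$H^r(\cB^{n+1-r})\to H^{r+1}(\cZ^{n-r})=H^{r+1}(\cB^{n-r}).$$
On $P$ they are bijective, because line bundles have no cohomology in degrees $1,\dots,n-1$. On $P^\circ$ they are injective. Indeed, $r\leq n-2$ and $H^{r+1}_Z(P,\cO(m))=0$, so $H^r(P^\circ,\cO(m))=0$ for all $m$. Composing these maps, we get a commutative square
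$$
\begin{array}{ccc}
H^1(P,\cB^n)&\stackrel{\sim}{\longrightarrow}&H^q(P,\cZ^{p+1})\\
\downarrow&&\downarrow\\
H^1(P^\circ,\cB^n)&\hookrightarrow&H^q(P^\circ,\cZ^{p+1}).
\end{array}
$$
Hence the two vertical arrows have isomorphic images.
\end{proof}

\begin{prop}\label{propB}
The inequality \eqref{goal} holds for $1\leq q\leq n-1$.
\end{prop}

\begin{proof}
We first identify $\cG$ with $\cZ^{p+1}$ on $P^\circ$. Let $\iota$ be the contraction with the Euler vector field. Local sections of $\cG|_{P^\circ}=\Omega^p_{P^\circ}(\log V)(-j)$ are the homogeneous rational $p$-forms $\eta$ of degree $-j$ such that $\iota\eta=0$ and both $f\eta$ and $\dd f\wedge\eta$ are regular. Local sections of $\cZ^{p+1}$ are the regular $(p+1)$-forms $\omega$ of degree $d-j$ such that $\dd f\wedge\omega=0$. By the Euler relation $\iota(\dd f)=d\cdot f$, the maps
$$\eta\mapsto \frac1d\,\dd f\wedge\eta,\qquad \omega\mapsto\frac{\iota\omega}{f}$$
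are well defined and inverse to each other.

The sheaf $\pi_*\cG$ is coherent and torsion free. By \eqref{depth}, $\cZ^{p+1}$ is the direct image of its restriction to $P^\circ$. So the above identification extends to an inclusion $\pi_*\cG\subset\cZ^{p+1}$, whose cokernel is supported on $Z$. As $q\geq1$, the map $H^q(P,\pi_*\cG)\to H^q(P,\cZ^{p+1})$ is onto. By Proposition \ref{propA}, the restriction map from $H^q(P,\pi_*\cG)$ to $H^q(P^\circ,\cG)$ has rank $n(f)_k$. This map factors as
$$H^q(P,\pi_*\cG)\to H^q(X,\cG)\to H^q(P^\circ,\cG),$$
and \eqref{goal} follows.
\end{proof}

The two remaining cases rest on the inclusion of the Jacobian ideal in the multiplier ideals of $V$ with coefficient less than $1$, see \cite{ELSV}. We include the short argument.

\begin{prop}\label{propC}
The inequality \eqref{goal} holds for $q=0$ and for $q=n$.
\end{prop}

\begin{proof}
Let $g$ be a local equation of $V$ in affine coordinates $y_1,\dots,y_n$, and put $\dd y=\dd y_1\wedge\dots\wedge\dd y_n$. The ideal $\cJ$ is generated by $g$ and its partial derivatives $g_l$. Up to sign, $g_l\,\dd y/g$ is the product of $\dd g/g$ by a regular $(n-1)$-form. Hence $\pi^*(h\,\dd y/g)$ has logarithmic poles along $D$ for every local section $h$ of $\cJ$. Thus every nonzero homogeneous $h\in I_f$ satisfies
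\begin{equation}\label{adj}
\pi^*{\rm div}(h)+K_{X/P}\ \geq\ \pi^*V-D\ \geq\ \left\lfloor\tfrac jd\,\pi^*V\right\rfloor .
\end{equation}
The second inequality holds because $m-1\geq\lfloor jm/d\rfloor$ for every integer $m\geq1$.

If $q=0$, then $k=d-j-n-1$ and
$$\cG\simeq\pi^*\cO_P(k)\otimes\cO_X\left(K_{X/P}+D-\pi^*V+\left\lfloor\tfrac jd\,\pi^*V\right\rfloor\right).$$
By the first inequality in \eqref{adj}, $(I_f)_k$ embeds in $H^0(X,\cG)$.

If $q=n$, then $\cG=\cL_j$ and $T-k=j-n-1$. By Serre duality, $H^n(X,\cG)$ is dual to
$$H^0\left(X,\pi^*\cO_P(T-k)\otimes\cO_X\left(K_{X/P}-\left\lfloor\tfrac jd\,\pi^*V\right\rfloor\right)\right).$$
This space contains $(I_f)_{T-k}$ by \eqref{adj}, and we conclude by \eqref{dual}.
\end{proof}

This proves the first claim of Theorem \ref{thmA}. The other two follow by summation, since $k$ is determined by the pair $(p_k,\lambda_k)$.

\subsection{Proof of Theorem \ref{thmB}}
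Put $b=b_{n-1}(V)$. By Theorem \ref{thmA}, it is enough to show that $\dim H^n(F,\C)_\lambda\leq b+(-1)^n$.

Take first $\lambda=1$. The space $H^n(U,\C)$ is dual to $H^n_c(U,\C)$. The restriction $H^m(P,\C)\to H^m(V,\C)$ is injective for $m\leq 2n-2$, so $H^n_c(U,\C)$ is the cokernel of this map for $m=n-1$. Therefore
\begin{equation}\label{one}
\dim H^n(F,\C)_1=\begin{cases} b&\text{for $n$ even,}\\ b-1&\text{for $n$ odd,}\end{cases}
\end{equation}
which gives the claim in this case.

Now let $\lambda\neq1$. By (T1) and the hypothesis, $\chi(U)=b+1$ for $n$ even, and $\chi(U)=2-b$ for $n$ odd. By (T2), it remains to show that $\dim H^{n-1}(F,\C)_\lambda$ is zero for $n$ even and at most one for $n$ odd. In case ii) this follows from (T3). Case i) is covered by the next result, which for $n=2$ is Zariski's theorem, see \cite[Proposition 2.1]{AD}.

\begin{prop}\label{propD}
Assume that $H^n(V,\Z)\simeq H^n(\PP^n,\Z)$, and that the order of $\lambda\neq1$ is a power of a prime $\ell$. Then $H^{n-1}(F,\C)_\lambda=0$ for $n$ even, and $\dim H^{n-1}(F,\C)_\lambda\leq1$ for $n$ odd.
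\end{prop}

\begin{proof}
Let $C$ be the cokernel of $\theta_*-1$ on $H_{n-1}(F,\Z)$. We claim that $C=0$ for $n$ even and that $C$ is cyclic for $n$ odd.

Let $K\subset S^{2n+1}$ be the link of the affine cone over $V$. For $n=2$, the Wang sequence identifies $C$ with the kernel of the map $H_1(S^5\setminus K,\Z)\to\Z$ induced by $f/|f|$. This kernel is zero since $f$ is irreducible. For $n\geq3$, the Wang sequence, (T2) and Alexander duality give
$$C\simeq H_{n-1}(S^{2n+1}\setminus K,\Z)\simeq H^{n+1}(K,\Z).$$
The Gysin sequence of the circle bundle $K\to V$, with integral coefficients, contains the part
$$H^{n+1}(V)\to H^{n+1}(K)\to H^n(V)\to H^{n+2}(V).$$
Up to sign, the last map is the product with the hyperplane class $u$. For $n$ odd, $H^n(V)=0$ by hypothesis and $H^{n+1}(V)=\Z$ by (T1), so $C$ is cyclic. For $n\geq4$ even, $H^{n+1}(V)=0$ and $H^n(V)=\Z$. The class $u^{n/2+1}$ has infinite order, since $n/2+1\leq\dim V$. So the last map is injective and $C=0$. This proves the claim.

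Let $R=\Z[\lambda]$ and $E=H_{n-1}(F,\Z)\otimes_{\Z[t]}R$, where $t$ acts by $\theta_*$ on the first factor and by $\lambda$ on the second. Then $E$ is a finitely generated $R$-module of rank $\dim H^{n-1}(F,\C)_\lambda$. Since $\lambda$ has order a power of $\ell$, we have $R/(1-\lambda)=\Z/\ell$, and hence $E/(1-\lambda)E=C/\ell C$. By Nakayama's lemma, $\rank E\leq\dim_{\Z/\ell}C/\ell C$.
\end{proof}

\subsection{Proof of Corollary \ref{corA}}
Here $b_{n-1}(V)+(-1)^n$ equals $0$ for $n$ odd and $1$ for $n$ even. Theorem \ref{thmB} gives (1) and the first part of (2). For $n$ even, the degrees $k$ with $\lambda_k=1$ contribute nothing, by \eqref{one} and Theorem \ref{thmA}. Each of the other $d-1$ eigenvalues contributes at most one, so $\dim N(f)\leq d-1$. Finally, $\lambda_{T/2}=(-1)^{n+1}$ whenever $T$ is even, and (3) follows from case i) of Theorem \ref{thmB}.

\begin{rk}\label{rkB}
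The bounds in Corollary \ref{corA} (2) are sharp. For $d\geq3$, consider the following example from \cite{BD}:
$$f=x_0^d+x_1^{d-1}x_2+x_2^{d-1}x_3+\dots+x_{n-1}^{d-1}x_n .$$
The only singular point of $V$ is $(0:\dots:0:1)$. The part of $V$ where $x_{n-1}\neq0$ is an affine space, and the rest is the projective cone over the analogous hypersurface in $\PP^{n-2}$. By induction, $V$ is a homology projective space.

Let $n$ be even and put $w_m=(x_1x_3\cdots x_{2m-1})^{d-2}$ for $1\leq m\leq n/2$. Using the derivatives with respect to $x_1,x_3,\dots$, one finds by induction that $x_{2m}w_m\in J_f$. Since $x_n$ does not vanish at the singular point, $w_{n/2}\in I_f$. On the other hand,
$$J_f\subset(x_0^{d-1},x_1^{d-1},x_3^{d-1},\dots,x_{n-1}^{d-1},x_2,x_4,\dots,x_n).$$
So the $d-1$ monomials $x_0^aw_{n/2}$, for $0\leq a\leq d-2$, are linearly independent in $N(f)$.
\end{rk}

\subsection{Proof of Theorem \ref{thmC}}
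Choose coordinates $z=x_0,x_1,\dots,x_n$ and a small polydisc $Y=\Delta\times\Delta'$ with the following properties. The curve $\Sigma$ lies in $f^{-1}(0)$, the projection $z:\Sigma\to\Delta$ is finite, its fiber over $0$ is the origin, and over $\Delta\setminus\{0\}$ it is an unramified covering. Write $\cO=\cO_{Y,0}$. Then $A=\cO/J_f$ is a finitely generated $\C\{z\}$-module, and its torsion submodule is $N(f)$. From now on, rank and torsion refer to the ring $\C\{z\}$.

Let $\cM=\bigoplus_{m\geq0}\cO_Y\partial_t^m\delta$ be the direct image of the Hodge module $\cO_Y$ under the graph embedding of $f$. Up to a shift, $\cF_p\cM=\bigoplus_{m\leq p}\cO_Y\partial_t^m\delta$. Thus $\Gr^{\cF}_p\cM=\cO_Y$ for $p\geq0$. On these graded pieces, $t$ acts as multiplication by $f$, and the symbol $\xi_l$ of $\partial/\partial x_l$ acts as multiplication by $-\partial f/\partial x_l$. Let
$$\Phi=\bigoplus_{0\leq\alpha<1}\Gr^\alpha_{\cV}\cM$$
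be the module of vanishing cycles, which is supported on $\Sigma$. Let $Q$ be the stalk at the origin of $\Gr^{\cF}\Phi/(\xi_0,\dots,\xi_n)\Gr^{\cF}\Phi$. It is a finitely generated $\C\{z\}$-module, since $\cF$ is good.

We compare $A$ with $Q$, and then $Q$ with the Milnor fiber. The filtration used in the first step is a form of M.~Saito's microlocal $V$-filtration \cite{Sa3}.

\begin{prop}\label{propE}
The module $A$ has a finite filtration by $\cO$-submodules whose associated graded module $\Gr A$ is a quotient of $Q$.
\end{prop}

\begin{proof}
We work with stalks at the origin. Put
$$Q^\alpha_p=\Gr^{\cF}_p\Gr^\alpha_{\cV}\cM\Big/\sum_l\xi_l\Gr^{\cF}_{p-1}\Gr^\alpha_{\cV}\cM .$$
Then $Q$ is the direct sum of the $Q^\alpha_p$ for $0\leq\alpha<1$ and $p\in\Z$. The filtration $\cF$ on the nearby cycles is good, so we can fix $p\geq 1$ such that $Q^\alpha_p=0$ for $0<\alpha\leq1$. By (H1), we then have $Q^\alpha_p=0$ for all $\alpha>0$.

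Let $W^\alpha$ be the image of $\cF_p\cV^\alpha\cM$ in $\Gr^{\cF}_p\cM=\cO$. We have $W^\alpha=\cO$ for $\alpha\ll0$. By (H1), $W^{\alpha+1}=fW^\alpha$ for $\alpha>0$. Some power of $f$ lies in $J_f$, so $W^\alpha\subset J_f$ for $\alpha\gg0$. Hence $W$ induces a finite filtration on $A$.

Now $\Gr_W^\alpha\cO=\Gr^{\cF}_p\Gr^\alpha_{\cV}\cM$, and the image in $\cO$ of $(\partial/\partial x_l)\cF_{p-1}\cV^\alpha\cM$ lies in $W^\alpha\cap J_f$. Therefore $\Gr^\alpha_WA$ is a quotient of $Q^\alpha_p$. In particular it vanishes for $\alpha>0$. For $\alpha\leq0$, write $\alpha=\beta-m$ with $0\leq\beta<1$ and $m\geq0$ an integer. By (H2), $\partial_t^m$ induces an isomorphism $Q^\beta_{p-m}\simeq Q^\alpha_p$. Different values of $\alpha$ give different summands $Q^\beta_{p-m}$ of $Q$, and the claim follows.
\end{proof}

\begin{prop}\label{propF}
One has $\rank Q=\rank A$ and $\dim\Tors Q\leq b_n(F)$.
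\end{prop}

\begin{proof}
The map $z:Y\to\Delta$ is finite on the support of $\Phi$. Hence the direct image of $\Phi$ is a single module $\Phi'$, the top cohomology of the relative de Rham complex. By (H4), $\Phi'$ underlies a mixed Hodge module on $\Delta$, and strictness gives
$$\Gr^{\cF}\Phi'=z_*\big(\Gr^{\cF}\Phi/(\xi_1,\dots,\xi_n)\Gr^{\cF}\Phi\big).$$
If $G$ denotes the stalk of $\Gr^{\cF}\Phi'$ at $0$, we get $Q=G/\xi_0G$.

The perverse sheaf associated with $\Phi$ has stalk cohomology $\widetilde H^{n+m}(F_x,\C)$ in degree $m$, where $F_x$ is the Milnor fiber of $f$ at $x$. The fiber of $z:\Sigma\to\Delta$ over $0$ is a single point, so the map ${\rm can}$ of $\Phi'$ along $z=0$ satisfies
\begin{equation}\label{can}
\dim\coker({\rm can})=b_n(F).
\end{equation}
Likewise, the generic rank of $\Phi'$ is
$$\rho=\sum_{x\in\Sigma,\ z(x)=c}\dim\widetilde H^{n-1}(F_x,\C),$$
for small $c\neq0$. At such a point $x$, by hypothesis, $f$ is equivalent to an isolated singularity $g_x$ in $n$ variables, regarded as a function of $n+1$ variables. Thus $\dim\widetilde H^{n-1}(F_x,\C)$ and the length of $\cO_Y/J_f$ along the branch of $\Sigma$ through $x$ are both equal to $\mu(g_x)$. It follows that $\rank A=\rho$.

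Let $\cV$ now denote the Kashiwara--Malgrange filtration of $\Phi'$ along $z=0$, as well as the induced filtration on $G$. Since $\Phi'$ is regular holonomic, $\cV^0G$ is a finitely generated $\C\{z\}$-module of rank $\rho$. By (H2), $\xi_0:G/\cV^1G\to G/\cV^0G$ is bijective. Hence
$$Q\simeq\cV^0G/\xi_0\cV^1G,$$
and $\rank Q\leq\rho$. Proposition \ref{propE} gives $\rank Q\geq\rank A=\rho$. So $\rank Q=\rho$, the submodule $\xi_0\cV^1G$ is torsion, and
$$\Tors Q\simeq\Tors(\cV^0G)/\xi_0\cV^1G .$$

By (H1), $\cV^{>0}G$ is torsion free. Therefore $\Tors(\cV^0G)$ embeds in
$$\Gr^0_{\cV}G=\Gr^{\cF}\Gr^0_{\cV}\Phi'.$$
This embedding takes $\xi_0\cV^1G$ onto the image of $\Gr^{\cF}({\rm can})$. So $\Tors Q$ embeds in $\coker\Gr^{\cF}({\rm can})$. By the strictness in (H3) and by \eqref{can}, this cokernel has dimension $b_n(F)$.
\end{proof}

By the equality of ranks, the kernel of the surjection $Q\to\Gr A$ is torsion. Hence $\Tors(\Gr A)$ is a quotient of $\Tors Q$. As taking torsion is left exact, we obtain
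$$\dim N(f)=\dim\Tors A\leq\dim\Tors(\Gr A)\leq\dim\Tors Q\leq b_n(F),$$
which proves Theorem \ref{thmC}.

\begin{rk}\label{rkC}
(i) Without the triviality hypothesis, $\dim N(f)$ is not bounded by any function of the Betti numbers of $F$. Take $f=x^4+y^4+z^mx^2y^2$ with $m\geq1$. This is a $\mu$-constant family along the $z$-axis, so $F$ has the homotopy type of the Milnor fiber of $x^4+y^4$, and $b_2(F)=0$. The algebra $\cO/(f_x,f_y)$ is free over $\C\{z\}$ and graded by the degree in $x,y$. Its top piece has rank one and is generated by $x^2y^2$. Since $f_z=mz^{m-1}x^2y^2$, we find $\dim N(f)=m-1$.

(ii) Let $f=0$ be a reduced surface germ in $\C^3$ with simple transversal singularities. Then $f\in J_f$ away from the origin, so $H^0_{\bf m}(\cO/(f,J_f))$ is a quotient of $N(f)$. By the Auslander--Buchsbaum formula, this module vanishes exactly when the surface is a free divisor. Theorem \ref{thmC} shows that its length is at most $b_2(F)$. So topology bounds the failure of freeness for these germs too, as it does for cones over plane curves.
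\end{rk}

\end{document}
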